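\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Stochastic parabolic equations with an arbitrary $N$-function]{Stochastic parabolic equations in Musielak--Orlicz spaces with an arbitrary $N$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for a stochastic parabolic equation with Lipschitz multiplicative noise and a monotone flux governed by an $N$-function $M(t,x,\xi)$. We prove that a probabilistically strong solution satisfying the energy inequality exists for every $N$-function. No regularity in $t$ or $x$, no isotropy and no bound on the growth is required. If $M$ is isotropic and satisfies the usual balance condition in $x$, the solution is unique and satisfies the energy equality, again for arbitrary growth. The balance condition is sharp: for the double phase equation with a weight in $L^\infty(0,T;C^\alpha)$, both conclusions can fail as soon as $q>p+\alpha$. We also show that uniqueness can fail if isotropy alone is dropped.
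\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
\diff u-\DIV A(t,x,\nabla u)\diff t=h(u)\diff W&\text{in }\Omega\times(0,T)\times D,\\
u=0&\text{on }\Omega\times(0,T)\times\partial D,\\
u(0)=u_0&\text{in }\Omega\times D.
\end{array}\right.
\end{equation}
Here $D\subset\R^d$ is a bounded Lipschitz domain, $(\Omega,\mathcal F,P)$ is a probability space with a normal filtration $(\mathcal F_t)$, and $W$ is a cylindrical $(\mathcal F_t)$-Wiener process on $L^2(D)$. The flux $A$ is monotone and is tied to an $N$-function $M$ and its conjugate $M^*$ by
\begin{equation}\label{eq:coer}
M(t,x,\xi)+M^*(t,x,A(t,x,\xi))\le cA(t,x,\xi)\cdot\xi+g(t,x).
\end{equation}
The model cases are the variable exponent $|\xi|^{p(t,x)}$ and the double phase function $|\xi|^p+a(t,x)|\xi|^q$. Smooth functions need not be dense in the corresponding energy space, so it is unclear whether \eqref{eq:main} can be tested with its own solution. Most of the theory therefore starts from a \emph{balance condition}, which limits the oscillation of $M$ and restores density.

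For deterministic equations, a balance condition in both $t$ and $x$ was used in \cite{CGZ19}; see \cite{KKO,KO} for recent approximation results of double phase type. Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS} removed all regularity in $t$. Under a balance condition in $x$ they proved existence and, for isotropic $M$, uniqueness and the energy equality. Existence without any balance condition is known in special situations. These include time-independent $M$ in reflexive spaces \cite{CGZ18}, and $p(t,x)$-Laplace type equations with a measurable exponent, treated by Alkhutov and Zhikov \cite{AZ} and by Zhikov and Pastukhova \cite{ZP}.

In the stochastic setting, log-H\"older exponents were considered in \cite{BVWZ}. The closest result to ours, and the most general one we know, is due to Gwiazda, Wo\'znicki, Wr\'oblewska-Kami\'nska and Zimmermann \cite[Theorem 3.7]{GWWZ}. It gives a solution of \eqref{eq:main} that satisfies the energy equality in the mean, provided that $A$ is strictly monotone and
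\begin{enumerate}[label=(R\arabic*)]
\item $M$ satisfies a balance condition in $x$,
\item $M$ is isotropic,
\item $M(t,x,\xi)\le C\exp(B|\xi|^{1+\beta})$ for some $\beta<1$.
\end{enumerate}

We determine what these restrictions are needed for. \emph{None of them is needed for existence}, and neither is strict monotonicity (Theorem \ref{thm:ex}). As far as we know, this is new even for $h=0$. Under (R1) and (R2) alone, the solution is unique, has continuous paths in $L^2(D)$ and satisfies the energy equality pathwise (Theorem \ref{thm:wp}). Without (R1) these further conclusions are false. In the double phase scale with weights in $L^\infty(0,T;C^\alpha)$, they hold for all weights exactly when $q\le p+\alpha$ (Theorem \ref{thm:dp}). Without (R2), uniqueness is false (Theorem \ref{thm:an}).

The existence proof has two main ingredients. The first is a one-sided div--curl lemma in $L^1$, which identifies the limiting flux without an energy equality. It is related to the compensated compactness lemmas of \cite{ZP}, and its proof combines truncation as in \cite{BM} with the blow-up method of \cite{FM}. The second ingredient replaces uniqueness. As in \cite{GWWZ}, we subtract the stochastic integral and work with a fixed $\omega$. We observe that the approximate solutions are equicontinuous functions of the driving path. Hence one deterministic subsequence converges for all paths, and its limit is adapted. Moments are estimated only by It\^o's formula for $\|u\|_{L^2}^2$, which is why (R3) disappears.

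The threshold $q=p+\alpha$ is familiar from the elliptic Lavrentiev phenomenon \cite{Zh,ELM,BDS}. Our double phase example has a different mechanism, since the weight is regular at each fixed time. It refines a pattern infinitely often in finite time, like Depauw's example for the transport equation \cite{Dep}. The refinement is achieved by diffusion alone, through the classical principle of the counterflow heat exchanger (see, e.g., \cite{MP}).

Section \ref{sec:mo} fixes the terminology and Section \ref{sec:res} contains the assumptions and results. Existence is proved in Section \ref{sec:add} for additive noise and in Section \ref{sec:mult} for multiplicative noise. Section \ref{sec:cex} is devoted to the counterexamples. The appendices contain the It\^o formula behind Theorem \ref{thm:wp} and the standard results that we quote.

\section{Musielak--Orlicz spaces}\label{sec:mo}

We use the definitions of \cite{BGS,GWWZ} and write $Q_t=(0,t)\times D$.

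\begin{Def}
A Young function is a convex function $m:[0,\infty)\to[0,\infty)$ that vanishes only at $0$ and for which $m(s)/s$ tends to $0$ as $s\to0$ and to $\infty$ as $s\to\infty$.

An $N$-function is a Carath\'eodory function $M:Q_T\times\R^d\to\R$, even and convex in $\xi$, such that
$$\overline m(|\xi|)\le M(t,x,\xi)\le m(|\xi|)$$
for two Young functions $\overline m,m$. It is isotropic if it depends on $\xi$ only through $|\xi|$. In that case we also write $M(t,x,|\xi|)$.
\end{Def}

The conjugate $M^*(t,x,\eta)=\sup_\xi(\xi\cdot\eta-M(t,x,\xi))$ is again an $N$-function, and $M^*(t,x,\eta)\ge m^*(|\eta|)$. We often omit the variables $(t,x)$.

The space $L_M(Q_T)$ consists of the measurable fields $F$ such that $M(F/\lambda)$ is integrable for some $\lambda>0$. The space $L_M(\Omega\times Q_T)$ is defined likewise. By the Fenchel--Young inequality $|\xi\cdot\eta|\le M(\xi)+M^*(\eta)$, the product of a field in $L_M$ and a field in $L_{M^*}$ is integrable.

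\section{Notation, assumptions, and the main results}\label{sec:res}

Let $H=L^2(D)$, with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$, and let $HS$ be the space of Hilbert--Schmidt operators on $H$. We denote by $\mathcal N^2$ the space of predictable $HS$-valued processes $\Phi$ with $\|\Phi\|_T<\infty$, where
$$\|\Phi\|_t^2=\E\int_0^t\|\Phi\|_{HS}^2\diff s.$$
The datum $u_0$ is always an $\mathcal F_0$-measurable element of $L^2(\Omega;H)$.

\subsection{Assumptions on $A$, $h$ and $M$}

\begin{Ass}\label{ass:A}
The map $A:Q_T\times\R^d\to\R^d$ is a Carath\'eodory function, and $(A(\xi)-A(\eta))\cdot(\xi-\eta)\ge0$ for all $\xi,\eta$. It satisfies \eqref{eq:coer} with an $N$-function $M$, a constant $c>0$ and $0\le g\in L^1(Q_T)$.
\end{Ass}

\begin{Ass}\label{ass:h}
The map $h:\Omega\times[0,T]\times H\to HS$ satisfies $h(\cdot,v)\in\mathcal N^2$ for each $v\in H$, and $\|h(v)-h(\tilde v)\|_{HS}\le L\|v-\tilde v\|$ with a constant $L$.
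\end{Ass}

Both are weaker than their counterparts in \cite{GWWZ}. The next assumption is not used for existence.

\begin{Ass}\label{ass:M}
\begin{enumerate}[label=(M\arabic*)]
\item $M$ is isotropic.
\item There are $C_0\ge1$ and $0\le b\in L^1(0,T)$ such that, for a.e.\ $t,x,y$,
$$M(t,x,\xi/C_0)\le M(t,y,\xi)+b(t)\qquad\text{whenever }|\xi||x-y|\le1.$$
\end{enumerate}
\end{Ass}

\begin{rem}\label{rem:theta}
The balance condition of \cite[Assumption 3.1]{GWWZ} reads
$$M(t,x,\xi)\le\Theta(t,|x-y|,|\xi|)\,M(t,y,\xi),$$
with $\Theta$ nondecreasing in its last two variables. As in \cite{BGS}, we understand the bound on $\Theta$ to mean that $\Theta(t,\delta,1/\delta)\le R$ for a.e.\ $t$ and all $\delta\le\delta_0$. By convexity this implies (M2) with $C_0=\max\{R,1\}$ and $b=m(1/\delta_0)$.
\end{rem}

\subsection{Main results}

\begin{Def}\label{def:sol}
A solution of \eqref{eq:main} is an adapted process $u$ with weakly continuous paths in $H$ and $\E\sup_t\|u(t)\|^2<\infty$, such that
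$$u\in L^1(\Omega\times(0,T);W^{1,1}_0(D)),\quad \nabla u\in L_M(\Omega\times Q_T),\quad A(\nabla u)\in L_{M^*}(\Omega\times Q_T),$$
and almost surely, for all $t\in[0,T]$,
$$u(t)=u_0+\int_0^t\DIV A(\nabla u)\diff s+\int_0^th(u)\diff W\quad\text{in }\mathcal D'(D).$$
\end{Def}

\begin{thm}\label{thm:ex}
Under Assumptions \ref{ass:A} and \ref{ass:h}, problem \eqref{eq:main} has a solution such that almost surely, for all $t\in[0,T]$,
\begin{equation}\label{eq:EI}
\frac12\|u(t)\|^2+\int_{Q_t}A(\nabla u)\cdot\nabla u\le\frac12\|u_0\|^2+\frac12\int_0^t\|h(u)\|_{HS}^2\diff s+\int_0^t\langle u,h(u)\diff W\rangle.
\end{equation}
These solutions can be selected so that, for any two sets of data $(u_0,h)$ and $(\tilde u_0,\tilde h)$,
\begin{equation}\label{eq:stab}
\E\sup_{s\le t}\|u(s)-\tilde u(s)\|^2\le C\Big(\E\|u_0-\tilde u_0\|^2+\|h(\tilde u)-\tilde h(\tilde u)\|_t^2\Big),
\end{equation}
where $C$ depends only on $T$ and on the Lipschitz constant of $h$.
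\end{thm}

\begin{thm}\label{thm:wp}
If Assumption \ref{ass:M} holds as well, the solution is unique, belongs to $L^2(\Omega;C([0,T];H))$ and satisfies \eqref{eq:EI} with equality.
\end{thm}

In particular $u\in C([0,T];L^2(\Omega\times D))$, and taking expectations gives the energy equality of \cite{GWWZ} (the factor $\frac12$ in the It\^o correction is missing there). The next theorem shows that, in the generality of Theorem \ref{thm:ex}, neither weak continuity nor the inequality can be improved.

\begin{thm}\label{thm:dp}
Let $d\ge2$, $1<p<q$ and $\alpha\in(0,1]$. For $0\le a\in L^\infty(0,T;C^\alpha(\overline D))$ put
$$M(t,x,\xi)=\tfrac1p|\xi|^p+\tfrac1qa(t,x)|\xi|^q,\qquad A=\nabla_\xi M.$$
\begin{enumerate}[label=(\roman*)]
\item If $q\le p+\alpha$, then Theorem \ref{thm:wp} applies for every $a$.
\item If $q>p+\alpha$, then for every $h$ satisfying Assumption \ref{ass:h} there are $a$ and $u_0\in L^\infty(D)$ such that \eqref{eq:main} has exactly one solution, and $t\mapsto\E\|u(t)\|^2$ is discontinuous. Thus no solution satisfies the energy equality, even in the mean.
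\item If $q>p+\alpha$ and $h=0$, there are $a$ and $u_0\in L^\infty(D)$ for which \eqref{eq:main} has two distinct solutions.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:an}
Let $D=(-3,3)\times(0,4)$, $T=1$ and $h=0$. There are $\kappa>0$, a vector field $\mathbf a\in L^\infty(0,1;W^{1,\infty}(D)^2)$ and $u_0\in L^\infty(D)$ such that
\begin{equation}\label{eq:Man}
M(t,x,\xi)=\tfrac\kappa2|\xi|^2+\tfrac1{12}|\mathbf a(t,x)\cdot\xi|^{12}
\end{equation}
satisfies (M2) and the condition of Remark \ref{rem:theta}, while \eqref{eq:main} with $A=\nabla_\xi M$ has two distinct solutions. One of them violates \eqref{eq:EI}.
\end{thm}

\begin{rem}
Two questions on anisotropic $M$ are not settled here. We do not know whether (M2) guarantees that \emph{some} solution satisfies the energy equality. Nor do we decide uniqueness under the stronger anisotropic condition of \cite{BGS}, which involves the convex envelope of local infima of $M$.
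\end{rem}

\section{Additive case}\label{sec:add}

In this section Assumption \ref{ass:A} is in force and $h(u)$ is replaced by a given $\Phi\in\mathcal N^2$.

\subsection{Approximation of the operator}

For a.e.\ $(t,x)$ the map $A(t,x,\cdot)$ is continuous and monotone, hence maximal monotone. We set
$$J_n=(I+\tfrac1nA)^{-1},\qquad A_n(\xi)=A(J_n\xi)+\tfrac1n\xi.$$
The Yosida approximation $A\circ J_n$ is a monotone, $n$-Lipschitz Carath\'eodory map with $|A(J_n\xi)|\le|A(\xi)|$, and $A_n(\xi)\to A(\xi)$; see \cite[Chapter II]{Br}.

\begin{lem}\label{lem:An}
We have $A_n(\cdot,0)\in L^2(Q_T)$ and $|A_n(\xi)|\le g+m(c|\xi|+1)+|\xi|$. Moreover $cA_n(\xi)\cdot\xi+g\ge0$, and for every $R>0$ there is $C_R$, independent of $n$, such that
\begin{equation}\label{eq:star}
R\big(|\xi|+|A_n(\xi)|\big)\le cA_n(\xi)\cdot\xi+g+C_R.
\end{equation}
The same inequalities hold for $A$.
\end{lem}

\begin{proof}
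By \eqref{eq:coer},
$$(c|\xi|+1)|A(\xi)|\le m^*(|A(\xi)|)+m(c|\xi|+1)\le c|\xi||A(\xi)|+g+m(c|\xi|+1),$$
which gives the pointwise bound. Let $\zeta=J_n\xi$ and $\sigma=A(\zeta)$, so that $\xi=\zeta+\sigma/n$. Then
$$cA_n(\xi)\cdot\xi+g=c\,\sigma\cdot\zeta+g+\tfrac cn(|\sigma|^2+|\xi|^2)\ge\overline m(|\zeta|)+m^*(|\sigma|)+\tfrac cn(|\sigma|^2+|\xi|^2).$$
For $\xi=0$ this gives $c|A_n(0)|^2\le ng$. Since $|\xi|+|A_n(\xi)|\le|\zeta|+|\sigma|+\frac1n(|\sigma|+|\xi|)$, Young's inequality gives \eqref{eq:star} with $C_R=\overline m^*(R)+m(R)+R^2/(2c)$. The case of $A$ follows by letting $n\to\infty$.
\end{proof}

Integrating \eqref{eq:star} over small sets, with $R$ large, we obtain the following principle. If $\int(cA_n(F_n)\cdot F_n+g)$ is bounded, then $F_n$ and $A_n(F_n)$ are equi-integrable, hence weakly precompact in $L^1$. This holds on $Q_T$ and on $\Omega\times Q_T$, and also with $A$ in place of $A_n$.

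\subsection{A priori bounds for a fixed path}

Let $\mathcal Z$ be the separable Banach space of continuous paths $z$, with $z(0)=0$, in the closure of $C_c^\infty(D)$ in $C^1(\overline D)$. For $(u_0,z)\in H\times\mathcal Z$, Proposition \ref{prop:KR} gives a unique $v_n\in C([0,T];H)\cap L^2(0,T;H_0^1(D))$ with
\begin{equation}\label{eq:vn}
\partial_tv_n=\DIV\sigma_n,\qquad\sigma_n=A_n(\nabla v_n+\nabla z),\qquad v_n(0)=u_0.
\end{equation}
We write $u_n=v_n+z=S_n(u_0,z)$. Fix $s>d/2+1$ and let $X=C([0,T];H^{-s}(D))$.

\begin{lem}\label{lem:sub}
For each $(u_0,z)$, the sequence $u_n$ is bounded in $C([0,T];H)$, and $\nabla u_n$, $\sigma_n$ are equi-integrable. There is a subsequence of indices, independent of $(u_0,z)$, along which $S_n(u_0,z)$ converges in $X$ for every $(u_0,z)\in H\times\mathcal Z$.
\end{lem}

\begin{proof}
If $\|\nabla z\|_\infty\le K$, then \eqref{eq:star} with $R=2cK$ gives $2c\,\sigma_n\cdot\nabla z\le c\,\sigma_n\cdot\nabla u_n+g+C_R$. Testing \eqref{eq:vn} with $v_n$, we obtain
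$$c\|v_n(t)\|^2+\int_{Q_t}(c\,\sigma_n\cdot\nabla u_n+g)\le c\|u_0\|^2+2\|g\|_{L^1}+C_R|Q_T|.$$
This proves the first claim, uniformly on bounded subsets of $H\times\mathcal Z$. Next,
$$\|v_n(t_2)-v_n(t_1)\|_{H^{-s}}\le C\int_{t_1}^{t_2}\int_D|\sigma_n|,$$
and $H$ embeds compactly into $H^{-s}$. By the Arzel\`a--Ascoli theorem, $(u_n)$ is precompact in $X$. A diagonal argument gives convergence on a countable dense subset of $H\times\mathcal Z$.

For two sets of data, monotonicity yields
$$\|v_n(t)-\tilde v_n(t)\|^2\le\|u_0-\tilde u_0\|^2+2\big(\|\sigma_n\|_{L^1}+\|\tilde\sigma_n\|_{L^1}\big)\|\nabla z-\nabla\tilde z\|_\infty.$$
So the maps $S_n:H\times\mathcal Z\to X$ are equicontinuous on bounded sets, and the convergence extends to all data.
\end{proof}

From now on $n$ runs through this subsequence, and $S(u_0,z)$ denotes the limit.

\subsection{Convergence with the approximation of the operator}

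The next lemma takes the place of the energy equality in the monotonicity method.

\begin{lem}\label{lem:dc}
Let $v_n\in L^2(0,T;H^1(D))$ and $\tau_n\in L^2(Q_T)^d$ satisfy $\partial_tv_n=\DIV\tau_n$ in $\mathcal D'(Q_T)$. Suppose that $v_n\to v$ in $L^1(Q_T)$ and that $\nabla v_n,\tau_n,f_n$ converge weakly in $L^1(Q_T)$ to $\nabla v,\tau,f$. If $e_n:=\tau_n\cdot\nabla v_n+f_n\ge0$, then $e:=\tau\cdot\nabla v+f\ge0$ a.e., and
$$\int_{Q_t}e\le\liminf_{n\to\infty}\int_{Q_t}e_n\qquad\text{for all }t\in(0,T].$$
\end{lem}

\begin{proof}
Almost every $z_0=(t_0,x_0)$ is a Lebesgue point of $\nabla v$, $\tau$ and $f$ with respect to the cylinders $\mathcal C_r=(t_0-r^2,t_0+r^2)\times B_r(x_0)$. Fix such a point. Write $\xi=\nabla v(z_0)$, and let $[\,\cdot\,]_r$ denote the mean over $\mathcal C_r$.

\emph{Step 1: affine approximation.} Let $0\le\chi\in C_c^\infty(B_r(x_0))$ satisfy $\int\chi=1$ and $\chi+r|\nabla\chi|\le Cr^{-d}$. The function $\mu(t)=\int(v-\xi\cdot(x-x_0))\chi\diff x$ has derivative $-\int(\tau-\tau(z_0))\cdot\nabla\chi\diff x$. Its oscillation on $(t_0-r^2,t_0+r^2)$ is therefore at most $Cr[\,|\tau-\tau(z_0)|\,]_r$. Put
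$$\ell(x)=\mu(t_0)+\xi\cdot(x-x_0),\qquad y=\frac{v-\ell}r,\qquad y_n=\frac{v_n-\ell}r.$$
Poincar\'e's inequality on each time slice gives
\begin{equation}\label{eq:blow}
[\,|y|\,]_r\le C\big[\,|\nabla v-\xi|+|\tau-\tau(z_0)|\,\big]_r\longrightarrow0\qquad\text{as }r\to0.
\end{equation}

\emph{Step 2: the limit $n\to\infty$.} Let $\beta=\tanh$ and $B=\log\cosh$. Fix $0\le\varphi\in C_c^\infty((-1,1)\times B_1)$ with $\int\varphi=1$, and set
$$\varphi_r(t,x)=r^{-d-2}\varphi\big((t-t_0)/r^2,(x-x_0)/r\big).$$
We test the equation for $v_n$ with $r\varphi_r\beta(y_n)$, which is allowed because $\tau_n$ and $\nabla v_n$ are in $L^2$. This gives
$$\int\varphi_r\beta'(y_n)e_n=\int\varphi_r\beta'(y_n)(\tau_n\cdot\xi+f_n)+r^2\int B(y_n)\partial_t\varphi_r-r\int\beta(y_n)\tau_n\cdot\nabla\varphi_r.$$
The functions $\beta(y_n)$ and $\beta'(y_n)$ are bounded and converge in measure, while $\tau_n$ and $f_n$ converge weakly in $L^1$. Also $B(y_n)\to B(y)$ in $L^1$. So the right-hand side converges to the same expression with $y,\tau,f$, which we call $I_r$. Since $0\le\beta'\le1$ and $e_n\ge0$,
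$$0\le I_r\le\liminf_{n\to\infty}\int\varphi_re_n.$$

\emph{Step 3: the limit $r\to0$.} We have $\varphi_r+r|\nabla\varphi_r|+r^2|\partial_t\varphi_r|\le C/|\mathcal C_r|$. Moreover $|B(y)|\le|y|$ and $|\beta(y)|+|1-\beta'(y)|\le2\min\{1,|y|\}$. Hence
$$|I_r-e(z_0)|\le C(z_0)\big[\,|y|+|\tau-\tau(z_0)|+|f-f(z_0)|\,\big]_r,$$
which tends to $0$ by \eqref{eq:blow}. Thus
$$0\le e(z_0)\le\liminf_{r\to0}\liminf_{n\to\infty}\int\varphi_re_n.$$
We integrate in $z_0$ over a compact subset of $Q_t$ and apply Fatou's lemma twice, followed by Fubini's theorem. Exhausting $Q_t$ by compact sets completes the proof.
\end{proof}

\begin{prop}\label{prop:path}
Let $u=S(u_0,z)$ and $\sigma=A(\nabla u)$. Then $u$ is weakly continuous in $H$, $u\in L^1(0,T;W_0^{1,1}(D))$, and $u(t)=u_0+\int_0^t\DIV\sigma\diff s+z(t)$. For all $t$ we have $u_n(t)\rightharpoonup u(t)$ in $H$ and, if tildes refer to a second set of data,
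\begin{align}
\int_{Q_t}\sigma\cdot\nabla u&\le\liminf_n\int_{Q_t}\sigma_n\cdot\nabla u_n,\label{eq:lsc1}\\
\int_{Q_t}(\sigma-\tilde\sigma)\cdot\nabla(u-\tilde u)&\le\liminf_n\int_{Q_t}(\sigma_n-\tilde\sigma_n)\cdot\nabla(u_n-\tilde u_n).\label{eq:lsc2}
\end{align}
\end{prop}

\begin{proof}
The statements about the weak topology of $H$ follow from Lemma \ref{lem:sub}. So does $\nabla u_n\rightharpoonup\nabla u$ in $L^1(Q_T)$, and hence $u\in L^1(0,T;W_0^{1,1}(D))$. Ehrling's inequality $\|w\|_{L^1}\le\eps\|\nabla w\|_{L^1}+C_\eps\|w\|_{H^{-s}}$ on $W^{1,1}_0(D)$ gives $u_n\to u$ in $L^1(Q_T)$.

Let $\sigma^*$ be the weak $L^1$ limit of a subsequence of $\sigma_n$. Fix $\eta\in\mathbb Q^d$ and $k\in\mathbb N$, and put
$$e_n=\one_{\{g\le k\}}(\sigma_n-A_n(\eta))\cdot(\nabla u_n-\eta)+\one_{\{g>k\}}(\sigma_n\cdot\nabla u_n+g/c)\ge0.$$
On $\{g\le k\}$ the fields $A_n(\eta)$ are uniformly bounded and converge a.e. Since $\nabla z$ is bounded, $f_n=e_n-\sigma_n\cdot\nabla v_n$ converges weakly in $L^1$. Lemma \ref{lem:dc} gives
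$$(\sigma^*-A(\eta))\cdot(\nabla u-\eta)\ge0\quad\text{a.e.\ on }\{g\le k\}.$$
By continuity, at a.e.\ point of $Q_T$ this holds for all $\eta\in\R^d$. Taking $\eta=\nabla u-\eps\zeta$ with arbitrary $\zeta\in\R^d$ and letting $\eps\to0^+$, we find $\sigma^*=A(\nabla u)$.

Hence $\sigma_n\rightharpoonup\sigma$, and the equation passes to the limit. Inequality \eqref{eq:lsc1} is Lemma \ref{lem:dc} with $f_n=\sigma_n\cdot\nabla z+g/c$. Inequality \eqref{eq:lsc2} is the same lemma for $v_n-\tilde v_n$, with $f_n=(\sigma_n-\tilde\sigma_n)\cdot\nabla(z-\tilde z)$.
\end{proof}

\subsection{Convergence with the approximation of the noise}

\begin{prop}\label{prop:add}
To every $u_0$ and $\Phi\in\mathcal N^2$ one can assign a solution $u=\mathcal U(u_0,\Phi)$ of \eqref{eq:main} with $h=\Phi$ such that \eqref{eq:EI} holds and, with a universal constant $C$,
\begin{equation}\label{eq:U}
\E\sup_{s\le t}\|u(s)-\tilde u(s)\|^2\le C\big(\E\|u_0-\tilde u_0\|^2+\|\Phi-\tilde\Phi\|_t^2\big).
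\end{equation}
\end{prop}

\begin{proof}
Call $\Phi$ \emph{smooth} if $\Phi=\pi\Phi$, where $\pi$ is the orthogonal projection onto a finite-dimensional subspace of $C_c^\infty(D)$. Smooth processes are dense in $\mathcal N^2$.

\emph{Step 1: smooth $\Phi$.} Here $z=\int_0^\cdot\Phi\diff W\in\mathcal Z$ almost surely. By Proposition \ref{prop:KR} and uniqueness for \eqref{eq:vn}, $u_n=S_n(u_0,z)$ is the adapted solution of $\diff u_n=\DIV\sigma_n\diff t+\Phi\diff W$, and
\begin{equation}\label{eq:iton}
\frac12\|u_n(t)\|^2+\int_{Q_t}\sigma_n\cdot\nabla u_n=\frac12\|u_0\|^2+\frac12\int_0^t\|\Phi\|_{HS}^2\diff s+\int_0^t\langle u_n,\Phi\diff W\rangle.
\end{equation}
The analogous identity holds for the difference of two such solutions. The subsequence does not depend on $\omega$, so $u:=S(u_0,z)$ is the almost sure limit of $u_n$ and is adapted.

The Burkholder--Davis--Gundy inequality bounds the expected supremum of the last term in \eqref{eq:iton} by $\frac18\E\sup\|u_n\|^2+C\|\Phi\|_t^2$. We use this in \eqref{eq:iton} and in the identity for differences. Then we pass to the limit with Proposition \ref{prop:path} and Fatou's lemma. The result is
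\begin{gather}
\E\sup_t\|u\|^2+\E\int_{Q_T}(\sigma\cdot\nabla u+g/c)\le C\big(\E\|u_0\|^2+\|\Phi\|_T^2+\|g\|_{L^1}/c\big),\label{eq:E1}\\
\E\sup_{s\le t}\|u-\tilde u\|^2+\E\int_{Q_t}(\sigma-\tilde\sigma)\cdot\nabla(u-\tilde u)\le C\big(\E\|u_0-\tilde u_0\|^2+\|\Phi-\tilde\Phi\|_t^2\big).\label{eq:E2}
\end{gather}
By \eqref{eq:coer} and \eqref{eq:E1}, $u$ is a solution.

Since $\|\Phi^*(u_n-u)\|\le C_\pi\|\Phi\|_{HS}\|u_n-u\|_X$, the stochastic integrals in \eqref{eq:iton} converge in probability, uniformly in $t$. Passing to an almost surely convergent subsequence and using \eqref{eq:lsc1}, we get \eqref{eq:EI}.

\emph{Step 2: general $\Phi$.} Take smooth $\Phi_j\to\Phi$. From here on, $u_j=\mathcal U(u_0,\Phi_j)$ and $\sigma_j=A(\nabla u_j)$. By \eqref{eq:E2} there is an adapted, weakly continuous process $u$ with $\E\sup_t\|u_j-u\|^2\to0$. It does not depend on the choice of $\Phi_j$, and \eqref{eq:U} holds.

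Pass to a subsequence along which, almost surely, $u_j$ and the right-hand sides of \eqref{eq:EI} converge uniformly in $t$. By \eqref{eq:E1} and \eqref{eq:star} we may also assume that $(\nabla u_j,\sigma_j)\rightharpoonup(\nabla u,\sigma)$ in $L^1(\Omega\times Q_T)$ for some $\sigma$. Then $u\in L^1(\Omega\times(0,T);W^{1,1}_0(D))$ and $\diff u=\DIV\sigma\diff t+\Phi\diff W$.

By Mazur's lemma there are finite convex combinations $(\bar\xi_k,\bar\sigma_k)=\sum_{j\ge k}\lambda_{kj}(\nabla u_j,\sigma_j)$ that converge a.e.\ to $(\nabla u,\sigma)$. For any vectors $\eta,\zeta$,
\begin{equation}\label{eq:var}
\sum_j\lambda_{kj}(\sigma_j-\zeta)\cdot(\nabla u_j-\eta)=(\bar\sigma_k-\zeta)\cdot(\bar\xi_k-\eta)+R_k,
\end{equation}
where
$$R_k=\frac12\sum_{i,j}\lambda_{ki}\lambda_{kj}(\sigma_i-\sigma_j)\cdot\nabla(u_i-u_j)\ge0.$$
By \eqref{eq:E2}, $R_k\to0$ in $L^1(\Omega\times Q_T)$, and we may assume that $R_k\to0$ a.e.

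For $\zeta=A(\eta)$ the left-hand side of \eqref{eq:var} is nonnegative. Hence $(\sigma-A(\eta))\cdot(\nabla u-\eta)\ge0$ for all $\eta$, and so $\sigma=A(\nabla u)$. For $\zeta=\eta=0$ we find that $\sum_j\lambda_{kj}\sigma_j\cdot\nabla u_j\to\sigma\cdot\nabla u$ a.e. These sums are bounded below by $-g/c$, so Fatou's lemma transfers \eqref{eq:E1} and \eqref{eq:EI} from $u_j$ to $u$. By \eqref{eq:coer}, $u$ is a solution.
\end{proof}

For $\Phi=0$ and deterministic $u_0$, this solution is the deterministic function $S(u_0,0)$.

\section{Multiplicative case}\label{sec:mult}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
We use the usual fixed point argument, as in \cite[Section 5]{GWWZ}. On the space of predictable $y\in L^2(\Omega\times(0,T);H)$ define $\Psi(y)=\mathcal U(u_0,h(y))$. This process is adapted and weakly continuous, hence predictable. By \eqref{eq:U},
$$\int_0^Te^{-\lambda t}\,\E\|\Psi(y)-\Psi(\tilde y)\|^2\diff t\le\frac{CL^2}\lambda\int_0^Te^{-\lambda t}\,\E\|y-\tilde y\|^2\diff t.$$
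For $\lambda>CL^2$ there is a unique fixed point $u=\mathcal U(u_0,h(u))$. By Proposition \ref{prop:add} it is a solution and satisfies \eqref{eq:EI}. Estimate \eqref{eq:stab} follows from \eqref{eq:U} and Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Theorem \ref{thm:ito} gives the continuity and the energy equality for every solution. Applied to the difference of two solutions, it gives, by monotonicity,
$$\E\|u(t)-\tilde u(t)\|^2\le L^2\int_0^t\E\|u-\tilde u\|^2\diff s.$$
Thus $u=\tilde u$.
\end{proof}

\section{Counterexamples}\label{sec:cex}

In this section $M$ is $C^1$ in $\xi$ and $A=\nabla_\xi M$. Then $A(\xi)\cdot\xi=M(\xi)+M^*(A(\xi))$, so Assumption \ref{ass:A} holds with $c=1$ and $g=0$.

\subsection{A criterion for non-uniqueness}

The following lemma is in the spirit of the Brezis--Ekeland principle \cite{BE}.

\begin{lem}\label{lem:nu}
Let $v\in L^1(0,T;W_0^{1,1}(D))$ be weakly continuous in $H$, with $\partial_tv=\DIV\varsigma$ in $\mathcal D'(Q_T)$. Put $G=M(2\nabla v)+M^*(2\varsigma)$ and suppose that
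$$\|v(T)\|>\|v(0)\|+\Big(2\int_{Q_T}G\Big)^{1/2}.$$
Then \eqref{eq:main} with $h=0$ and $u_0=v(0)$ has a solution with $\|u(T)\|>\|u_0\|$. This solution violates \eqref{eq:EI}, so it differs from the one in Theorem \ref{thm:ex}.
\end{lem}

\begin{proof}
Let $\tilde A(\xi)=A(\xi+\nabla v)-\varsigma$, and write $\zeta=\xi+\nabla v$ and $\sigma=A(\zeta)$. By the Fenchel--Young inequality,
\begin{equation}\label{eq:shift}
\tilde A(\xi)\cdot\xi=(\sigma-\varsigma)\cdot(\zeta-\nabla v)\ge\tfrac12\big(M(\zeta)+M^*(\sigma)\big)-G.
\end{equation}
The $N$-function $\tilde M=4M(\cdot/2)$ has conjugate $4M^*(\cdot/2)$. By convexity and \eqref{eq:shift},
$$\tilde M(\xi)+\tilde M^*(\tilde A(\xi))\le4\tilde A(\xi)\cdot\xi+5G.$$
So Theorem \ref{thm:ex} provides a deterministic solution of $\partial_tw=\DIV\tilde A(\nabla w)$, $w(0)=0$, that satisfies \eqref{eq:EI}. Then $u=v+w$ solves $\partial_tu=\DIV A(\nabla u)$, and \eqref{eq:shift} gives
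$$\|w(T)\|^2+\int_{Q_T}\big(M(\nabla u)+M^*(A(\nabla u))\big)\le2\int_{Q_T}G.$$
Hence $u$ is a solution and $\|u(T)\|\ge\|v(T)\|-\|w(T)\|>\|u_0\|$.
\end{proof}

\subsection{The double phase equation}

Suppose first that $q\le p+\alpha$, and let $\Lambda$ bound the H\"older seminorm of $a(t,\cdot)$. For $r|x-y|\le1$,
$$a(t,x)r^q\le a(t,y)r^q+\Lambda r^{q-\alpha}\le a(t,y)r^q+\Lambda(r^p+1).$$
Thus (M2) holds with $C_0=1+\Lambda$, which proves Theorem \ref{thm:dp}(i).

Now let $q>p+\alpha$. Fix $\theta\in(p,q-\alpha)$ and put
$$\gamma=\min\Big\{\frac\theta p-1,\ 1-\frac{\theta+\alpha}q\Big\}>0.$$
On the length scale $\delta$ and the time scale $\delta^\theta$, the $p$-phase will act as an insulator and the $q$-phase as a perfect conductor.

Fix a closed dyadic cube $K\subset D$. For large $k$ let
$$\delta=2^{-k},\quad\tau=\delta^\theta,\quad N=k^8,\quad\eta=N^{-4},\quad R_k=\one_K\operatorname{sign}\sin(2^{k+1}\pi x_1).$$
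Constants below do not depend on $k$.

Divide $K$ into dyadic \emph{cells} of side $\delta$. We describe each cell in coordinates in which it is $(0,1)^d$, and cut it into \emph{boxes} by the hyperplanes $x_1\in\frac14\mathbb Z$ and $x_2\in\frac1N\mathbb Z$. Let $B_1^+,\dots,B_N^+$ be the boxes in $\{\frac14<x_1<\frac12\}$ and $B_1^-,\dots,B_N^-$ those in $\{\frac12<x_1<\frac34\}$. Then $R_k=\pm1$ and $R_{k+1}=\mp1$ on $B_i^\pm$, while $R_k=R_{k+1}$ elsewhere.

Let $\mathcal S$ be the set of functions that are bounded by $1$, constant on each box and zero outside $K$. Let $\Pi_{ij}:\mathcal S\to\mathcal S$ replace, in every cell, the values on $B_i^+$ and $B_j^-$ by their mean. This map is symmetric with respect to $\langle\cdot,\cdot\rangle$.

\begin{lem}\label{lem:cf}
If $\Pi$ applies all the $\Pi_{ij}$ in lexicographic order, then $\|\Pi R_k-R_{k+1}\|_{L^1}\le CN^{-1/2}$.
\end{lem}

\begin{proof}
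Let $2t_{ij}-1$ be the value on $B_i^+\cup B_j^-$ just after step $(i,j)$. Then
$$t_{ij}=\tfrac12(t_{i-1,j}+t_{i,j-1}),\qquad t_{i0}=1,\qquad t_{0j}=0.$$
So $t_{ij}$ is the probability of at least $j$ heads in $i+j-1$ tosses of a fair coin. Chebyshev's inequality gives $t_{iN}\le\min\{1,2N/(N-i+1)^2\}$, whence $\sum_it_{iN}\le C\sqrt N$. The final values are $2t_{iN}-1$ on $B_i^+$ and $2t_{Nj}-1$ on $B_j^-$. Conservation of the integral gives $\sum_j(1-t_{Nj})=\sum_it_{iN}$, and the claim follows.
\end{proof}

To realize $\Pi_{ij}$ by diffusion, we join the two boxes by a thin conductor. In every cell put
$$E=\big(B_i^+\cup B_j^-\cup\{|x_1-\tfrac12|<\eta\}\big)\cap(3\eta,1-3\eta)^d,\qquad\mathsf b=\big(1-\dist(\cdot,E)/\eta\big)_+.$$
Let $a_{ij}=\delta^\alpha\eta\,\mathsf b^q$, extended by zero outside $K$. In the original coordinates $0\le a_{ij}\le\delta^\alpha$ and $|\nabla a_{ij}|\le q\delta^{\alpha-1}$. So these weights are bounded in $C^\alpha(\overline D)$, uniformly in $i,j,k$.

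Let $\mathcal E(u)=\int_D(\frac1p|\nabla u|^p+\frac1qa_{ij}|\nabla u|^q)$ for $u\in H\cap W_0^{1,p}(D)$, and $\mathcal E=\infty$ elsewhere on $H$. Let $S_{ij}$ be the time-$\tau$ map of its gradient flow (Proposition \ref{prop:Br}). This flow preserves the bound $|u|\le1$, because truncation does not increase $\mathcal E$. It solves \eqref{eq:main} with $a=a_{ij}$ and $h=0$, because $\mathcal E$ is differentiable in compactly supported Lipschitz directions and $M^*(A(\xi))\le qM(\xi)$.

\begin{lem}\label{lem:step}
For large $k$, all $f$ with $|f|\le1$ and all $\varphi\in\mathcal S$,
$$|\langle S_{ij}f,\varphi\rangle-\langle f,\Pi_{ij}\varphi\rangle|\le CN^{-3}.$$
\end{lem}

\begin{proof}
Let $u$ be the flow starting at $f$. Then $|u|\le1$ and $\tau\mathcal E(u(\tau))\le\int_0^\tau\mathcal E(u)\diff t\le C$.

\emph{Equilibration on $E$.} The set $E$ is a union of three convex sets. The middle one meets each of the others in a set of measure at least $N^{-5}/C$, in cell coordinates. Applying Proposition \ref{prop:GT} to each of the three sets, we get a Poincar\'e inequality in $L^1(E)$ with constant $CN^{10}$. Hence, in the original coordinates, there is a constant $\mu\in[-1,1]$ for each cell such that
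$$\sum_{\text{cells}}\int_E|u(\tau)-\mu|\le CN^{10}\delta\sum_{\text{cells}}\int_E|\nabla u(\tau)|\le CN^{10}\delta\,(\tau\delta^\alpha\eta)^{-1/q}\le CN^{14}\delta^\gamma.$$
In each cell, $\varphi-\Pi_{ij}\varphi$ has mean zero and is supported in $B_i^+\cup B_j^-$. That set lies in $E$ up to relative measure $C\eta$. Therefore
\begin{equation}\label{eq:equil}
|\langle u(\tau),\varphi-\Pi_{ij}\varphi\rangle|\le C(\eta+N^{14}\delta^\gamma).
\end{equation}

\emph{Insulation.} In each cell, let $\nu$ be the value of $\Pi_{ij}\varphi$ on $B_i^+\cup B_j^-$, and let $\Gamma$ be the union of the faces of the boxes. Put
$$\chi=\min\{1,(2-\dist(\cdot,E)/\eta)_+\},\qquad\psi=\chi\nu+(1-\chi)\min\{1,\dist(\cdot,\Gamma)/\eta\}\,\Pi_{ij}\varphi.$$
The function $\psi$ vanishes on the boundary of each cell, and we extend it by zero outside $K$. It satisfies $a_{ij}\nabla\psi=0$ and, in the original coordinates, $|\nabla\psi|\le C/(\eta\delta)$. It differs from $\Pi_{ij}\varphi$ only within $3\eta$ of $\Gamma$, that is, on a set of relative measure at most $CN\eta$. Testing the equation with $\psi$ gives
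\begin{equation}\label{eq:insul}
|\langle u(\tau)-f,\Pi_{ij}\varphi\rangle|\le CN\eta+\frac C{\eta\delta}\int_0^\tau\!\!\int_D|\nabla u|^{p-1}\le CN\eta+\frac{C\tau^{1/p}}{\eta\delta}\le C(N^{-3}+N^4\delta^\gamma).
\end{equation}
Since $N^{14}\delta^\gamma\le N^{-3}$ for large $k$, the lemma follows from \eqref{eq:equil} and \eqref{eq:insul}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dp}(ii)]
Let $\mathbf S_k$ apply all the $S_{ij}$ in lexicographic order. We use Lemma \ref{lem:step} $N^2$ times, then the symmetry of the $\Pi_{ij}$ and Lemma \ref{lem:cf}:
$$\langle\mathbf S_kR_k,R_{k+1}\rangle\ge\langle\Pi R_k,R_{k+1}\rangle-CN^{-1}\ge|K|-CN^{-1/2}.$$
As $\|\mathbf S_kR_k\|^2\le\|R_k\|^2=|K|$, it follows that
\begin{equation}\label{eq:stage}
\|\mathbf S_kR_k-R_{k+1}\|\le CN^{-1/4}=Ck^{-2}.
\end{equation}

Choose a large $k_0$ and let $u_0=R_{k_0}$. Put $T_k=\sum_{k_0\le l<k}l^{16}2^{-l\theta}$ and $T_*=\lim_kT_k<T$. On $[T_k,T_{k+1})$, let $a(t,\cdot)$ run through the weights $a_{ij}$ of level $k$ in lexicographic order, each for the time $\tau$. For $t\ge T_*$ let $a=0$.

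On $[0,T_k]$ the function $a(t,\cdot)^{1/q}$ is Lipschitz with some constant $\Lambda_k$. So (M2) holds there with $C_0=2$ and $b=\Lambda_k^q$. It also holds on $[T_*,T]$. By Theorem \ref{thm:wp}, two solutions agree on each $[0,T_k]$. They agree at $T_*$ by weak continuity, and then on $[T_*,T]$. Together with Theorem \ref{thm:ex}, this shows that there is exactly one solution for each $h$.

Let $\bar u$ be the solution for $h=0$. By uniqueness, $\bar u(T_{k+1})=\mathbf S_k\bar u(T_k)$. Each $\mathbf S_k$ is a contraction, so \eqref{eq:stage} yields
$$\|\bar u(T_k)-R_k\|\le\eps:=C\sum_{l\ge k_0}l^{-2}\qquad(k\ge k_0).$$
We have $R_k\rightharpoonup0$, and $\|\bar u\|$ is nonincreasing on $[0,T_*)$. Therefore
\begin{equation}\label{eq:jump}
\|\bar u(t)\|\ge|K|^{1/2}-\eps\quad\text{for }t<T_*,\qquad\|\bar u(T_*)\|\le\eps.
\end{equation}
For the solution $u$ with noise $h$, estimate \eqref{eq:stab} gives
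$$\E\sup_{t\le T_*}\|u-\bar u\|^2\le C\big(\|h(0)\|_{T_*}^2+L^2|K|T_*\big),$$
with $C$ independent of $a$. This bound and $\eps$ tend to $0$ as $k_0\to\infty$. So for large $k_0$ the function $\E\|u(t)\|^2$ is discontinuous at $T_*$. All other terms of the energy equality are continuous in $t$, so the equality fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dp}(iii)]
On $[0,T_*]$ take the weight $a(T_*-t,\cdot)$ and the pair
$$v(t)=\bar u(T_*-t),\qquad\varsigma(t)=-A(\nabla\bar u)(T_*-t).$$
We have $M(2\xi)\le2^qM(\xi)$ and $M^*(2\xi)\le2^{p/(p-1)}M^*(\xi)$. Together with the energy equality on $[0,T_k]$ and \eqref{eq:jump}, this gives
$$\int_{Q_{T_*}}G\le C\int_{Q_{T_*}}A(\nabla\bar u)\cdot\nabla\bar u\le C\eps.$$
Since $\|v(0)\|\le\eps$ and $\|v(T_*)\|=|K|^{1/2}$, Lemma \ref{lem:nu} applies for large $k_0$. We continue the two solutions to $[T_*,T]$ with $a=0$, using Theorem \ref{thm:ex}.
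\end{proof}

\begin{rem}
Parts (ii) and (iii) also hold for $M=|\xi|^{p(t,x)}/p(t,x)$ with a measurable exponent taking values in any prescribed interval $[p,q]$, $1<p<q$. Take $\alpha=0$ and use the exponent $p+(q-p)\mathsf b$ in place of the weight $a_{ij}$. Lemma \ref{lem:step} then needs only that the exponent equals $q$ on $E$ and $p$ where $\nabla\psi\ne0$. Lipschitz exponents satisfy (M2), so the rest of the proof is unchanged.
\end{rem}

\begin{rem}
In Remark \ref{rem:theta} it is essential that $\delta_0$ does not depend on $t$. The weight constructed above admits $\Theta(t,\delta,r)=2^q(1+\Lambda(t)^q\delta^qr^{q-p})$, where $\Lambda(t)$ is the Lipschitz constant of $a(t,\cdot)^{1/q}$. For every $t$ this function satisfies $\lim_{\delta\to0}\Theta(t,\delta,C/\delta)=2^q$.
\end{rem}

\subsection{An anisotropic $N$-function}

In this example a thin interface between the values $0$ and $1$ touches $\partial D$ at the origin. Heat slides along the interface at little cost and crosses $\partial D$ at a Cantor set of times.

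\begin{proof}[Proof of Theorem \ref{thm:an}]
Let $\Lambda$ be the Lipschitz constant of $\mathbf a$ in $x$. Then $|\mathbf a(t,x)\cdot\xi|\le|\mathbf a(t,y)\cdot\xi|+\Lambda|x-y||\xi|$. So every function \eqref{eq:Man} satisfies (M2) with $C_0=2$. It also satisfies the condition of Remark \ref{rem:theta}, with $\Theta(t,\delta,r)=2^{12}+C\delta^{12}r^{10}$. It remains to construct a pair to which Lemma \ref{lem:nu} applies.

\emph{Step 1: the interface.} Let $Z\subset[0,1]$ be the Cantor set generated by the two end intervals of relative length $\frac18$. Its Cantor function $\mathfrak c$, extended by constants to $\R$, is H\"older continuous with exponent $\frac13$. With $\Delta(t)=\dist(t,Z)$ we have $|\{\Delta\le r\}|\le Cr^{2/3}$ for $r\le1$, and hence
\begin{equation}\label{eq:cantor}
\int_{\{\Delta\le r\}}\Delta^{-\nu}\diff t\le C_\nu r^{2/3-\nu}\qquad(0\le\nu<\tfrac23,\ r\le1).
\end{equation}
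Let $0\le\rho\in C_c^\infty(0,1)$ have integral $1$. Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ near $0$ and $\zeta=0$ on $[1,\infty)$. For $s>0$ define
$$F(t,s)=\lambda\zeta(s)\int_0^1\mathfrak c(t-s^9r)\rho(r)\diff r,\qquad f=-\partial_sF,\qquad j=\partial_tF,$$
and put $f=j=0$ for $s\le0$.

These functions are smooth for $s>0$, where $\partial_tf=-\partial_sj$. We have $f\ge0$, and we fix $\lambda>0$ so that $f\le1$. Differentiating the convolution kernel and using the H\"older continuity of $\mathfrak c$, we get
$$|\partial_s^lf|\le Cs^{2-l}\quad(l=0,1,2),\qquad|j|\le Cs^{-6}\one_{\{\Delta(t)\le s^9\}}.$$
In particular $\partial_sf(t,\cdot)$ is Lipschitz on $\R$, uniformly in $t$. Near any point $(t,0)$ with $t\notin Z$, both $f$ and $j$ vanish. Finally, $\int f(t,s)\diff s=\lambda\mathfrak c(t)$.

\emph{Step 2: the pair.} For small $\eps>0$ let $w(t)=\eps\Delta(t)^{1/2}$. By \eqref{eq:cantor} this function is absolutely continuous. Choose a smooth $\Xi$ with $\Xi=0$ on $(-\infty,0]$, $\Xi=1$ on $[1,\infty)$ and $\int_0^1\Xi=1$. Then $U(y)=\int_0^yr\,\Xi'(r)\diff r$ is supported in $[0,1]$.

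Let $\chi=\chi_1(x_1)\chi_2(x_2)$ be smooth, with $\chi_1=1$ on $[-2,2]$, $\chi_2=1$ on $[0,3]$ and $\chi_1(\pm3)=\chi_2(4)=0$. We evaluate $f$ and $j$ at $s=x_1$. With $y=(x_2-f)/w$, set for $t\notin Z$
$$v=\chi\,\Xi(y),\qquad\varsigma=\frac{j\,\Xi'(y)}w\,(1,\partial_sf)-\chi_1\dot w\,U(y)\,(0,1).$$
For $t\in Z$ let $v=\chi\one_{\{x_2>f\}}$. Then $v\in C([0,1];H)$, and $v(t)\in W_0^{1,1}(D)$ for $t\notin Z$.

For $t\notin Z$ a direct computation gives
$$\partial_tv=\frac{\partial_sj\,\Xi'(y)}w-\chi_1\frac{\dot w\,y\,\Xi'(y)}w=\DIV\varsigma.$$
We check that $\partial_tv=\DIV\varsigma$ also holds near a point $(t,x)\in Z\times D$.
\begin{itemize}
\item If $x_1\le0$, then $f+w<x_2$ near this point, so $v=\chi$ and $\varsigma=0$ there.
\item If $x_1>0$, then $f$ and $j$ are smooth near it. The identity holds with $w+\eps'$ in place of $w$, and both $v$ and $\varsigma$ converge in $L^1_{\rm loc}$ as $\eps'\to0$.
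\end{itemize}
Thus $\partial_tv=\DIV\varsigma$ in $\mathcal D'(Q_1)$.

\emph{Step 3: the $N$-function.} Let $\mathsf b$ be a Lipschitz function on $\overline D$, equal to $1$ on $[0,1]\times[0,2]$ and supported in $[-2,2]\times[0,3]$. In \eqref{eq:Man} take
$$\kappa=\eps^2,\qquad\mathbf a=\eps^{-1}\mathsf b\,(1,\partial_sf).$$
Then $\mathbf a\cdot\nabla v=0$, and the first term of $\varsigma$ equals $\eps j\,\Xi'(y)w^{-1}\mathbf a$. For $\sigma\in\R^2$ and $\mu\in\R$ we have $M^*(\sigma+\mu\mathbf a)\le|\sigma|^2/(2\kappa)+|\mu|^{12/11}$. The layer $\{0<y<1\}$ has thickness $w$. Hence, by \eqref{eq:cantor},
\begin{align*}
\int_{Q_1}\big(M(2\nabla v)+M^*(2\varsigma)\big)&\le C\int_0^1\Big(\frac\kappa w+\frac{w\dot w^2}\kappa+\eps^{12/11}w^{-1/11}\int_0^1|j|^{12/11}\diff s\Big)\diff t\\
&\le C\eps\int_0^1\Delta^{-1/2}\diff t+C\eps\int_0^1s^{-72/11}\int_{\{\Delta\le s^9\}}\Delta^{-1/22}\diff t\diff s\\
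&\le C\eps+C\eps\int_0^1s^{-21/22}\diff s\le C\eps.
\end{align*}
On the other hand, $v(0)$ and $v(1)$ do not depend on $\eps$, and $\|v(0)\|^2-\|v(1)\|^2=\lambda$. Replace $t$ by $1-t$ in $v$, $\varsigma$ and $\mathbf a$, and change the sign of $\varsigma$. For small $\eps$, Lemma \ref{lem:nu} then applies.
\end{proof}

\appendix

\section{It\^o's formula in Musielak--Orlicz spaces}

Here Assumption \ref{ass:M} is in force, and functions on $D$ are extended by zero. We use the double mollification and the boundary cut-off of \cite{BGS}, which were adapted to the stochastic case in \cite[Section 4]{GWWZ}. We give the full argument because our hypothesis (M2) is weaker.

\begin{lem}\label{lem:jensen}
Let $k$ be a probability density supported in $B_{2\delta}$, let $F\ge0$ be measurable on $D$, and let $K\ge1$. For a.e.\ $(t,x)$, if $0\le r\le\min\{K/\delta,(k*F)(x)\}$, then
$$M\Big(t,x,\frac r{2KC_0}\Big)\le\big(k*M(t,\cdot,F)\big)(x)+b(t).$$
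\end{lem}

\begin{proof}
We may assume that $r>0$. Put $s=r/(2K)$ and $\mu=(M(t,x,s/C_0)-b(t))_+$. By (M2), $M(t,y,s)\ge\mu$ for a.e.\ $y\in D\cap B_{2\delta}(x)$. By convexity, $M(t,y,F(y))\ge\mu(F(y)-s)_+/s$ for such $y$. We integrate against $k(x-y)$ and use $(k*F)(x)\ge2s$.
\end{proof}

\begin{thm}\label{thm:ito}
Let $u$ be adapted and weakly continuous in $H$, with $\E\sup_t\|u\|^2<\infty$. Suppose that $\diff u=\DIV\sigma\diff t+\Phi\diff W$ in $\mathcal D'(D)$, where $\Phi\in\mathcal N^2$ and $\sigma$ is progressively measurable. Suppose also that, almost surely, $u\in L^1(0,T;W_0^{1,1}(D))$, $\nabla u\in L_M(Q_T)$ and $\sigma\in L_{M^*}(Q_T)$. Then almost surely $u\in C([0,T];H)$ and, for all $t$,
$$\frac12\|u(t)\|^2+\int_{Q_t}\sigma\cdot\nabla u=\frac12\|u(0)\|^2+\frac12\int_0^t\|\Phi\|_{HS}^2\diff s+\int_0^t\langle u,\Phi\diff W\rangle.$$
\end{thm}

\begin{proof}
Let $\beta(s)=l\tanh(s/l)$ and $B(s)=\int_0^s\beta$. Let $\psi\in C_c^\infty(D)$ with $0\le\psi\le1$, and let $(e_j)$ be an orthonormal basis of $H$. Write $f^\delta=\rho_\delta*f$ for an even, nonnegative spatial mollifier supported in $B_\delta$. For small $\delta$ and $x\in\operatorname{supp}\psi$, $u^\delta(\cdot,x)$ is a real It\^o process. The scalar It\^o formula and the stochastic Fubini theorem give
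\begin{multline}\label{eq:itod}
\int_D\psi B(u^\delta(t))+\int_{Q_t}\sigma\cdot\nabla(\psi\beta(u^\delta))^\delta=\int_D\psi B(u^\delta(0))\\
+\frac12\sum_j\int_{Q_t}\psi\beta'(u^\delta)|(\Phi e_j)^\delta|^2+\int_0^t\big\langle(\psi\beta(u^\delta))^\delta,\Phi\diff W\big\rangle.
\end{multline}
We let $\delta\to0$, then $\psi\to1$, then $l\to\infty$. Recall that $|\beta(s)|\le|s|$ and $0\le\beta'\le1$. In each limit the first term converges for every $t$. By dominated convergence, the right-hand side converges in probability, uniformly in $t$.

It remains to treat the flux term, which we do pathwise. Choose $\lambda=\lambda(\omega)\ge1$ such that $\mathcal M=M(\nabla u/\lambda)$ and $\mathcal M^*=M^*(\sigma/\lambda)$ are integrable over $Q_T$.

\emph{The limit $\delta\to0$.} Write
$$\nabla(\psi\beta(u^\delta))^\delta=G_\delta+(\beta(u^\delta)\nabla\psi)^\delta,\qquad G_\delta=(\psi\beta'(u^\delta)\nabla u^\delta)^\delta.$$
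The second summand is bounded and converges in measure to $\beta(u)\nabla\psi$. The first converges in $L^1$ to $\psi\beta'(u)\nabla u$. Since $\beta$ is bounded, $|G_\delta|\le K/\delta$ for some $K\ge1$. Also $|G_\delta|\le\rho_\delta*\rho_\delta*|\nabla u|$. Lemma \ref{lem:jensen} and the Fenchel--Young inequality give
$$|\sigma||G_\delta|\le2KC_0\lambda^2\big(\mathcal M^*+\rho_\delta*\rho_\delta*\mathcal M+b\big).$$
The right-hand side converges in $L^1(Q_T)$. By Vitali's theorem the flux term tends to
$$\int_{Q_t}\psi\beta'(u)\,\sigma\cdot\nabla u+\int_{Q_t}\beta(u)\,\sigma\cdot\nabla\psi.$$

\emph{The limit $\psi\to1$.} Let $D_\delta=\{x\in D:\dist(x,\partial D)<\delta\}$. Take $\psi=\psi_\delta$ equal to $1$ on $D\setminus D_\delta$, with $|\nabla\psi_\delta|\le C/\delta$. As $D$ is Lipschitz, $|B_{2\delta}(x)\setminus D|\ge\delta^d/C$ for $x\in D_\delta$ and small $\delta$. Let $k_\delta$ be the probability density proportional to $|x|^{1-d}\one_{B_{2\delta}}$. Proposition \ref{prop:GT} with $S=B_{2\delta}(x)\setminus D$ gives
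$$|\beta(u)\nabla\psi_\delta|\le C\one_{D_\delta}\min\{1/\delta,\ k_\delta*|\nabla u|\}.$$
By Lemma \ref{lem:jensen} and isotropy,
$$\int_{Q_T}|\sigma||\beta(u)\nabla\psi_\delta|\le C\lambda^2\int_0^T\!\!\int_{D_{3\delta}}(\mathcal M^*+\mathcal M+b)\longrightarrow0.$$
Since $\sigma\cdot\nabla u\in L^1(Q_T)$, the flux term tends to $\int_{Q_t}\beta'(u)\sigma\cdot\nabla u$. As $l\to\infty$, this tends to $\int_{Q_t}\sigma\cdot\nabla u$.

The formula is proved. It shows that $\|u(t)\|$ is continuous, so weak continuity implies strong continuity.
\end{proof}

\section{Auxiliary propositions}

\begin{prop}[{\cite[Theorems 4.2.4 and 4.2.5]{LR}}]\label{prop:KR}
Let $\mathcal A:Q_T\times\R^d\to\R^d$ be a Carath\'eodory map, uniformly Lipschitz and uniformly strongly monotone in $\xi$, with $\mathcal A(\cdot,0)\in L^2(Q_T)$. For every $u_0$ and $\Phi\in\mathcal N^2$, the problem $\diff u=\DIV\mathcal A(\nabla u)\diff t+\Phi\diff W$, $u(0)=u_0$, has a unique adapted solution in $L^2(\Omega;C([0,T];H))\cap L^2(\Omega\times(0,T);H_0^1(D))$. It\^o's formula for $\|\cdot\|^2$ holds for such solutions and for their differences. The case $\Phi=0$ includes the deterministic problem.
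\end{prop}

\begin{prop}[{\cite[Chapters III and IV]{Br}}]\label{prop:Br}
Let $\mathcal E:H\to[0,\infty]$ be convex, lower semicontinuous and finite on a dense set, with $\mathcal E(0)=0$. The inclusion $-u'\in\partial\mathcal E(u)$, $u(0)=f$, generates a continuous semigroup of contractions on $H$ that fixes $0$. The function $\mathcal E(u(t))$ is nonincreasing, and $\int_0^\infty\mathcal E(u)\diff t\le\frac12\|f\|^2$. A closed convex set is invariant if the projection onto it does not increase $\mathcal E$.
\end{prop}

\begin{prop}[{\cite[Lemma 7.16]{GT}}]\label{prop:GT}
Let $O\subset\R^d$ be bounded, open and convex, let $S\subset O$ have positive measure, and let $v\in W^{1,1}(O)$. At every Lebesgue point $x\in O$ of $v$,
$$\Big|v(x)-\frac1{|S|}\int_Sv\Big|\le\frac{(\operatorname{diam}O)^d}{d\,|S|}\int_O\frac{|\nabla v(y)|}{|x-y|^{d-1}}\diff y.$$
\end{prop}

\end{document}
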